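\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\overline{\mathbb C}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Determinants of Laplacians on constant curvature spheres with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find in closed form the zeta-regularized determinant of the Friedrichs Laplacian for every constant curvature metric with three conical singularities on the sphere, with no restriction on the angles. We also evaluate it for any number of singularities, provided that at most three of the angles are not multiples of $2\pi$, or that the monodromy preserves an axis. The main tool is a new comparison formula: for two spherical metrics with the same monodromy on a compact Riemann surface, the ratio of the determinants is a finite product of local terms.

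For flat and hyperbolic metrics of area $S$ with three cone angles of sum $2\pi\Theta$, we show that the determinant is a strictly Schur convex function of the angles if $S\Theta^2\leq 8\pi e^{1+24\zeta_R'(-1)}=1.289\ldots$, and that this constant is optimal. In particular, the double of the equilateral triangle is the unique absolute minimizer for unit area, and also for curvature $-1$.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Kalvin~\cite{K3} obtained a closed formula for the determinant of the Friedrichs Laplacian on the constant curvature spheres with three conical singularities of angles $2\pi\theta_j<2\pi$. He combined his singular Polyakov formula~\cite{K1} with an evaluation of the Liouville action of A.~Zamolodchikov and Al.~Zamolodchikov~\cite{ZZ}; for a related evaluation of arithmetic heights see~\cite{AB}. The formula was later applied to spheres triangulated by Belyi functions~\cite{K4} and to geodesic triangles~\cite{K5}. Large angles have been treated for flat metrics~\cite{AS,K1}, for spheres with two singularities~\cite{K1}, for the Belyi pullbacks in~\cite{K4}, and for pullbacks of the round metric by meromorphic functions, where the determinant was found up to a constant factor by Kalvin and Kokotov~\cite{KK} and by Liou~\cite{Liou}.

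Our first aim is to remove the assumption $\theta_j<1$. The spherical metrics with three singularities were classified in~\cite{Er,UY}. The admissible non-integer triples $(\theta_1,\theta_2,\theta_3)$ fill infinitely many disjoint open tetrahedra, and only one of these is covered by~\cite{K3}. The differential equations used there determine the Liouville action only up to a constant on each tetrahedron. Moreover, if some $\theta_j$ is an integer, then the metrics come in continuous families, and the determinant is not a function of the angles alone.

We use the monodromy instead of differentiation with respect to the angles. For two spherical metrics with the same monodromy, an elementary integral identity (Lemma~\ref{key}) allows us to evaluate the integral in the Polyakov formula. This gives a comparison formula valid in any genus and for any number of singularities. The contiguity relations of the hypergeometric equation then reduce any three angles to the known cases.

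The same identity gives closed formulae with arbitrarily many singularities in two situations. In the first, the monodromy preserves an axis; such metrics are described in~\cite{CWWX,SCLX}. In the second, at most three of the $\theta_j$ are not integers; the reduction of these metrics to the hypergeometric equation is due to Eremenko and Tarasov~\cite{ET}. We do not obtain a closed formula for all metrics with four or more non-integer $\theta_j$. For a general spherical metric of this kind we get only the comparison formula, and the flat and hyperbolic ones are not considered here.

Our second aim concerns extremal properties. In~\cite{K3} the equilateral configuration is shown to be a local minimum of the determinant when the area is below an unspecified bound; see~\cite{K5} for the Dirichlet and Neumann versions. Absolute minimality was proved in~\cite{K2} within the one-parameter family of flat isosceles triangles. We prove it among all flat or hyperbolic triangles with a given sum of angles, under an explicit bound on the area. We also show that it fails in the spherical case for every area.

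The main results are stated in Subsection~\ref{main}. In Section~\ref{same} we prove the comparison formula and treat the monodromy preserving an axis. Section~\ref{three} deals with three singularities, and Section~\ref{many} with additional integer angles. Extremal properties are studied in Section~\ref{extr}.

\subsection{Preliminaries and main results}\label{main}
Let $m$ be a conformal metric of constant curvature $K$ and area $S$, with finitely many conical singularities, on a compact Riemann surface $X$. In a local parameter $x$ centred at $p\in X$ we have
\begin{equation}\label{asym}
m=e^{2\phi}|dx|^2,\qquad \phi=(\theta_p-1)\log|x|+\phi_p+o(1),\quad x\to0.
\end{equation}
The angle at $p$ is $2\pi\theta_p>0$, and $\theta_p=1$ at regular points. On $\CC$ we always take $x=z-p$ for $p\in\mathbb C$ and $x=1/z$ for $p=\infty$.

Let $\det\Delta_m$ be the zeta-regularized determinant of the Friedrichs Laplacian, with the zero eigenvalue omitted. Put
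\[
h(\theta)=\theta-\frac1\theta,\qquad \mathbf C=\frac16-\frac43\log2-4\zeta_R'(-1)-\log\pi,
\]
\[
\mathcal C(\theta)=2\zeta_B'(0;\theta,1,1)-2\zeta_R'(-1)-\frac{(\theta-1)^2}{6\theta}\log 2-\frac{\theta-1}{12}+\frac12\log\theta,
\]
where $\zeta_R$ is the Riemann zeta function, $\zeta_B(s;\theta,1,1)=\sum_{k,n\geq0}(\theta k+n+1)^{-s}$, and primes denote derivatives in $s$. Note that $\mathcal C(1)=0$. We state the results for the quantity
\begin{equation}\label{J}
J(m):=\log\frac{\det\Delta_m}{S}+\sum_p\mathcal C(\theta_p).
\end{equation}
By~\cite[Corollary 1.2]{K1}, for $\lambda>0$ one has
\begin{equation}\label{scale}
J(\lambda m)=J(m)+\Bigl(\frac1{12}\sum_p h(\theta_p)-\frac{KS}{12\pi}\Bigr)\log\lambda .
\end{equation}
Hence for $K>0$ it suffices to consider $K=1$. In that case we call the metric \emph{spherical}. Then
\[
e^{\phi}=\frac{2|f'|}{1+|f|^2},
\]
where the \emph{developing map} $f$ is a multivalued meromorphic function, unique up to a rotation of the sphere, whose monodromy consists of rotations. Near each point $p$, after a rotation, $f=\xi^{\theta_p}$ for some local parameter $\xi$; see e.g.~\cite{CWWX}.

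We need some special functions. Extend the derivative $H(x)=\zeta_H'(-1,x)$, $x>0$, of the Hurwitz zeta function continuously to $\mathbb R$ by the rule $H(x+1)=H(x)+x\log|x|$. Then $Y(x):=H(x)+H(1-x)$ satisfies
\begin{equation}\label{Y}
Y(1-x)=Y(x),\qquad Y(x+1)=Y(x)+2x\log|x|.
\end{equation}
Set also
\[
\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad
w(a,b;c)=\left|\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma\bigl(\frac{1+a+b+c}2\bigr)\Gamma\bigl(\frac{1+a+b-c}2\bigr)}\right|.
\]

For three singularities we take $(p_1,p_2,p_3)=(0,1,\infty)$ and write $\theta_j,\phi_j$ for $\theta_{p_j},\phi_{p_j}$. With $\Theta=\theta_1+\theta_2+\theta_3$, the Gauss--Bonnet theorem gives $KS=2\pi(\Theta-1)$. Below $\{j,k,l\}=\{1,2,3\}$, and
\[
w_{jk}=w(\theta_j,\theta_k;\theta_l),\qquad w^-_{jk}=w(-\theta_j,\theta_k;\theta_l).
\]
For a spherical metric, $d_{jk}\in[0,\pi]$ is the spherical distance between $f(p_j)$ and $f(p_k)$, where $f$ is a branch of the developing map in the upper half-plane.

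\begin{theorem}[Three singularities with arbitrary angles]\label{T1}
Let $m$ be any metric of constant curvature $K$ on $\CC$ with angles $2\pi\theta_j>0$ at $p_j$ and no other singularities. Then
\begin{equation}\label{F3}
J(m)=-\frac13\Lambda-\frac{\Theta-1}6+\frac16\sum_{j=1}^3h(\theta_j)\phi_j+\mathbf C,
\end{equation}
where
\begin{equation}\label{Lam}
\Lambda=\sum_{\pm,\pm}Y\Bigl(\frac{1+\theta_1\pm\theta_2\pm\theta_3}2\Bigr)-\sum_{j=1}^3Y(\theta_j)-Y(1)+(\Theta-1)\Bigl(\log\frac2{\sqrt{|K|}}-1\Bigr).
\end{equation}
The coefficients $\phi_j$ are as follows.
\begin{enumerate}
\item If no $\theta_j$ is an integer, then
\begin{equation}\label{phi1}
e^{2\phi_j}=\frac4{|K|\,\gamma(\theta_j)^2}\prod_{\pm,\pm}\Bigl|\gamma\Bigl(\frac{1+\theta_j\pm\theta_k\pm\theta_l}2\Bigr)\Bigr|.
\end{equation}
For $K=0$ the last term in~\eqref{Lam} is zero, and $|\gamma(\frac{1+\Theta}2)/K|$ stands for $S/4\pi$.
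\item If only $\theta_3$ is an integer and $K=1$, then for $j=1,2$
\[
e^{\phi_j}=2\theta_j\frac{w^-_{j3}}{w_{j3}}\tan\frac{d_{j3}}2,\qquad
e^{\phi_3}=\frac{\theta_j\theta_3^2}{w_{j3}w^-_{j3}}\sin d_{j3}.
\]
Here $d_{23}=d_{13}$ if $\theta_3-\theta_1-\theta_2$ is a positive odd integer, and $d_{23}=\pi-d_{13}$ otherwise.
\item If all $\theta_j$ are integers and $K=1$, then
\[
e^{\phi_j}=2\theta_j^2\,\frac{w_{kl}}{w_{jk}w_{jl}}\cdot\frac{\sin(d_{jk}/2)\sin(d_{jl}/2)}{\sin(d_{kl}/2)}.
\]
\end{enumerate}
\end{theorem}

Up to relabelling and rescaling there are no other cases. Indeed, an integer $\theta_j$ forces $K>0$, and if two of the $\theta_j$ are integers, then the monodromy is trivial. In case~1 the metric of a given area is unique. In case~2 the metrics form a family with parameter $d_{13}\in(0,\pi)$. In case~3 the values $f(p_j)$ can be any three distinct points of the sphere.

\begin{theorem}[Metrics with the same monodromy]\label{T2}
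Let $m$ and $\tilde m$ be spherical metrics on a compact Riemann surface $X$, and let their developing maps $f\not\equiv g$ have the same monodromy. Then
\[
q\,dx^2=\frac{df\,dg}{(f-g)^2}
\]
is a meromorphic quadratic differential. Let $P$ consist of its zeros and poles and of the singularities of $m$ and $\tilde m$. At $p\in P$ write $q\sim q_px^{n_p}$ and $2\nu_p=\theta_p+\tilde\theta_p-n_p-2$. Then
\begin{equation}\label{comp}
J(m)-J(\tilde m)=\frac16\sum_{p\in P}\Bigl[(\theta_p-\tilde\theta_p)(1-\log|4q_p|)+h(\theta_p)\phi_p-h(\tilde\theta_p)\tilde\phi_p-2\nu_p(\phi_p-\tilde\phi_p)\Bigr].
\end{equation}
\end{theorem}

We say that the monodromy \emph{preserves an axis} if, after a rotation, it preserves the set $\{0,\infty\}$. This includes the coaxial case, in which $f=\lambda\prod_i(z-a_i)^{c_i}$ with real $c_i$, and the dihedral case.

\begin{theorem}[Monodromy preserving an axis]\label{T3}
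Let $m$ be a spherical metric on $\CC$ with any number of singularities, and let the monodromy of $f$ preserve $\{0,\infty\}$. Then $(df/f)^2$ is a rational quadratic differential. Let $P$ consist of its zeros, its poles, and $\infty$. At $p\in P$ write $|df/f|\sim\omega_p|x|^{k_p}|dx|$. Then
\begin{equation}\label{axial}
J(m)=\frac S{12\pi}+\frac16\sum_{p\in P}\Bigl[\Bigl(k_p+1-\frac1{\theta_p}\Bigr)\phi_p-(\theta_p-1)\log 2\omega_p\Bigr]-\frac13\log2\omega_\infty+\mathbf C.
\end{equation}
\end{theorem}

All the data in~\eqref{axial} are read off from $f$. If $k_p=-1$, then $\theta_p=\omega_p$ and $e^{\phi_p}=2\theta_pc$, where $|f|^{\pm1}\sim c|x|^{\theta_p}$. Otherwise $\theta_p=k_p+1$ and $e^{\phi_p}=2\omega_p|f(p)|/(1+|f(p)|^2)$.

\begin{theorem}[At most three non-integer angles]\label{T4}
Let $\tilde m=e^{2\tilde\phi}|dz|^2$ be a constant curvature metric on $\CC$ with any number of singularities, at most three of which have non-integer $\tilde\theta_p$. After a rescaling and a M\"obius transformation, either Theorem~\ref{T1} or Theorem~\ref{T3} applies to $\tilde m$, or
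\begin{equation}\label{back}
e^{\tilde\phi}=\frac{4|q|e^{\phi}}{e^{2\phi}+4|r-\partial_z\phi|^2},\qquad q=r^2-r'+T.
\end{equation}
Here $r$ is a rational function, $\phi$ is the potential~\eqref{pot} of a spherical metric $m$ with three singularities and $\theta_j<1$, and $T$ is the rational function~\eqref{T}. In this last case $J(\tilde m)$ is given by~\eqref{F3} and~\eqref{comp}, with $q$ from~\eqref{back}.
\end{theorem}

Finally, we turn to extremal properties. A symmetric function of $(\theta_1,\theta_2,\theta_3)$ is \emph{strictly Schur convex} if it strictly increases whenever two of the variables move apart while their sum and the third variable stay fixed.

\begin{theorem}[Absolute minimum of determinant]\label{T5}
Fix $\Theta$ and $S$, and consider $\log\det\Delta_m$ as a function of the angles on the metrics of Theorem~\ref{T1} with $\theta_j<1$. Put
\[
\sigma_*=8\pi e^{1+24\zeta_R'(-1)}=1.289\ldots
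\]
\begin{enumerate}
\item If $\Theta\leq1$ and $S\Theta^2\leq\sigma_*$, then this function is strictly Schur convex. The point $\theta_1=\theta_2=\theta_3$ is its only stationary point and its absolute minimum.
\item For each $\sigma>\sigma_*$ there is $\Theta<1$ such that the function with $S=\sigma/\Theta^2$ is not Schur convex.
\item If $1<\Theta<3$, then for every $S$ the function is unbounded from below.
\end{enumerate}
\end{theorem}

Assertion~1 covers all flat and hyperbolic metrics of area $S\leq1$. It also covers all metrics of curvature $-1$, since for them $S\Theta^2=2\pi\Theta^2(1-\Theta)\leq8\pi/27<1$. The constant $\sigma_*$ is optimal for Schur convexity, but we do not determine the exact threshold for minimality alone. For $\Theta=1$ even local minimality is lost at $S\approx1.92$, see~\cite{K2,K3}.

\section{Metrics with the same monodromy}\label{same}
In this section we prove Theorems~\ref{T2} and~\ref{T3}. The only spectral input is the singular Polyakov formula~\cite[Corollary 1.3]{K1}, which holds for all positive angles. For two spherical metrics on $X$, with area forms $dA$ and $d\tilde A$, it reads
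\begin{equation}\label{Pol}
J(m)-J(\tilde m)=-\frac1{12\pi}\int_X(\phi-\tilde\phi)(dA+d\tilde A)+\frac16\sum_p\Bigl[\Bigl(\tilde\theta_p-\frac1{\theta_p}\Bigr)\phi_p-\Bigl(\theta_p-\frac1{\tilde\theta_p}\Bigr)\tilde\phi_p\Bigr].
\end{equation}

We use Green's formula in the following form. Let $v$ and $v^*$ be smooth outside a finite set $P$. Suppose that near $p\in P$ we have $v=\alpha_p\log|x|+v_p+O(|x|^\epsilon)$ and $v^*=\alpha^*_p\log|x|+v^*_p+O(|x|^\epsilon)$, and that these expansions can be differentiated. With $\mathcal Lv=-4\partial_x\partial_{\bar x}v\,\frac{dx\wedge d\bar x}{-2i}$ on $X\setminus P$, we have
\begin{equation}\label{Green}
\int_X(v\,\mathcal Lv^*-v^*\mathcal Lv)=2\pi\sum_{p\in P}(\alpha^*_pv_p-\alpha_pv^*_p).
\end{equation}
The local form $f=\xi^{\theta_p}$ shows that the expansions~\eqref{asym} are of this type.

Let $f\not\equiv g$ be as in Theorem~\ref{T2}. Near any point $p$, after a common rotation, the local monodromy fixes $0$ and $\infty$. Then
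\begin{equation}\label{local}
f'/f,\quad g'/g,\quad f/g\quad\text{are meromorphic near }p.
\end{equation}
Indeed, if the local monodromy is trivial, then $f$ and $g$ are meromorphic. Otherwise each of them is a real power of a local parameter, and their multipliers coincide.

It follows that $q$ is meromorphic. It is single-valued because it is invariant under simultaneous M\"obius transformations of $f$ and $g$. The function
\[
\rho=\frac{|f-g|^2}{(1+|f|^2)(1+|g|^2)}\in[0,1]
\]
is also single-valued, and
\begin{equation}\label{rho}
4|q|\rho=e^{\phi+\tilde\phi}.
\end{equation}
In particular, $\rho>0$ outside $P$.

\begin{lemma}\label{key}
Under the assumptions of Theorem~\ref{T2},
\[
\int_X(1+\log\rho)\,(dA-d\tilde A)=0.
\]
The same holds with $d\tilde A=0$ if $g$ is a constant fixed by the monodromy of $f$.
\end{lemma}

\begin{proof}
If $g$ is constant, let $P$ consist of the singularities of $m$ and the finitely many zeros of $\rho$. In both cases $\log\rho=O(|\log|x||)$ near the points of $P$, so the integral converges.

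Write $\partial_x\log\rho=a+b$, where
\[
a=\frac{f'}{f-g}-\frac{f'\bar f}{1+|f|^2}=\frac{f'(1+\bar fg)}{(f-g)(1+|f|^2)},
\]
and $b$ is obtained by interchanging $f$ and $g$. The forms $a\,dx$ and $b\,dx$ come from the two partial derivatives of a rotation invariant function on $\CC\times\CC$. Hence they are single-valued and smooth on $X\setminus P$. Put $\mu=|f'|^2(1+|f|^2)^{-2}$ and $\tilde\mu=|g'|^2(1+|g|^2)^{-2}$. Then
\[
\partial_{\bar x}a=-\mu,\qquad \partial_{\bar x}b=-\tilde\mu,\qquad \rho|a|^2=(1-\rho)\mu,\qquad\rho|b|^2=(1-\rho)\tilde\mu.
\]
The function $\eta(\rho)=\rho\log\rho/(1-\rho)$ is smooth on $(0,1]$. Since $\partial_{\bar x}\rho=\rho(\bar a+\bar b)$, we get
\begin{align*}
\operatorname{Re}\partial_{\bar x}\bigl[\eta(\rho)(a-b)\bigr]&=\rho\eta'(\rho)(|a|^2-|b|^2)-\eta(\rho)(\mu-\tilde\mu)\\
&=\bigl((1-\rho)\eta\bigr)'(\mu-\tilde\mu)=(1+\log\rho)(\mu-\tilde\mu).
\end{align*}
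Remove small disks around the points of $P$ and apply Stokes' theorem. Since $\rho\log^2\rho/(1-\rho)$ is bounded, we have $|\eta(\rho)(a-b)|\leq C(\sqrt\mu+\sqrt{\tilde\mu})$. The boundary integrals are therefore bounded by a constant times the lengths of the small circles in the two metrics, and these lengths tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply~\eqref{Green} to $v=\phi-\tilde\phi$ and $v^*=\log\rho$. We have $\mathcal Lv=dA-d\tilde A$ and $\alpha_p=\theta_p-\tilde\theta_p$. By~\eqref{rho},
\[
\mathcal Lv^*=dA+d\tilde A,\qquad\alpha_p^*=2\nu_p,\qquad v^*_p=\phi_p+\tilde\phi_p-\log|4q_p|.
\]
Lemma~\ref{key} and the Gauss--Bonnet theorem give
\[
\int_X v^*\mathcal Lv=\tilde S-S=-2\pi\sum_p(\theta_p-\tilde\theta_p).
\]
Therefore
\[
\int_X(\phi-\tilde\phi)(dA+d\tilde A)=2\pi\sum_{p\in P}\Bigl[2\nu_p(\phi_p-\tilde\phi_p)-(\theta_p-\tilde\theta_p)\bigl(1+\phi_p+\tilde\phi_p-\log|4q_p|\bigr)\Bigr].
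\]
Substitution into~\eqref{Pol} yields~\eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The monodromy acts by $f\mapsto e^{i\alpha}f^{\pm1}$, so $(df/f)^2$ is single-valued. A local monodromy either fixes $0$ and $\infty$ or has order two. Hence near any point $f$ is either a power of a local parameter or a meromorphic function of $\sqrt x$, and $(df/f)^2$ is meromorphic. All singularities of $m$ lie in $P$.

Regard $\phi$ as a function of $z$. In the parameter $x=1/z$ it behaves as $(\theta_\infty+1)\log|x|+\phi_\infty$. Let $\tilde m$ be the round metric, with $\tilde\phi=\log\frac2{1+|z|^2}$. Then
\[
\tilde\phi_\infty=\log2,\qquad\int\tilde\phi\,d\tilde A=4\pi(\log2-1),\qquad J(\tilde m)=\mathbf C+\frac13-\frac23\log2,
\]
the last because $\log\det\Delta_{\tilde m}=\frac12-4\zeta_R'(-1)$, see~\cite{OPS}. By~\eqref{Green},
\[
\int(\phi\,d\tilde A-\tilde\phi\,dA)=4\pi(\phi_\infty-\log 2)-2\pi\sum_p(\theta_p-1)\tilde\phi_p.
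\]
Thus~\eqref{Pol} takes the form used in~\cite{K3,K4}:
\begin{equation}\label{anom}
J(m)=-\frac1{12\pi}\int\phi\,dA-\frac13\phi_\infty+\frac16\sum_p\Bigl(1-\frac1{\theta_p}\Bigr)\phi_p+\mathbf C.
\end{equation}

Now write $\phi=\log\frac{|f|}{1+|f|^2}+\log|2f'/f|$. On the covering of degree at most two on which $df/f$ is single-valued, the monodromy of the pulled back metric fixes both $0$ and $\infty$. Apply Lemma~\ref{key} there with $g=0$ and with $g=\infty$, that is, with $\rho=|f|^2/(1+|f|^2)$ and with $\rho=1/(1+|f|^2)$. Adding the two identities, we get
\[
\int\log\frac{|f|}{1+|f|^2}\,dA=-S.
\]
The function $\log|2f'/f|$ is harmonic outside $P$, so~\eqref{Green} gives
\[
\int\log|2f'/f|\,dA=2\pi\sum_{p\in P}\bigl[(\theta_p-1)\log2\omega_p-k_p\phi_p\bigr]+4\pi(\log2\omega_\infty-\phi_\infty).
\]
The last two equalities together with~\eqref{anom} prove~\eqref{axial}.
\end{proof}

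\section{Three conical singularities}\label{three}
In this section we prove Theorem~\ref{T1}. Its statement is invariant under the M\"obius transformations permuting $0,1,\infty$, because in our local parameters they have derivatives of modulus one at these points. By~\eqref{scale} it is also invariant under rescaling.

If all $\theta_j<1$, then the theorem is~\cite[Corollary 1.3 and Proposition A.2]{K3}. To compare the notation, take $S=1$ and $\beta_j=\theta_j-1$. In~\cite{K3} the singularities are at $-1,0,1$, and the coefficients in the asymptotics equal $\phi_j+\epsilon_j\theta_j\log2$ with $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,-1)$. By the relation $H(x+1)=H(x)+x\log|x|$ at $x=\frac{1-\Theta}2$, the Liouville action found there is
\[
4\pi\Bigl(\Lambda+\frac12\sum_j\epsilon_j(\theta_j^2-1)\log2\Bigr).
\]
The terms with $\epsilon_j$ cancel in the formula for the determinant, and~\eqref{F3} remains.

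This covers $K\leq0$. From now on $K=1$.

\subsection{Coefficients of the metric potential}
Write $f=u_2/u_1$ with $u_1=(f')^{-1/2}$. The vector $u=(u_1,u_2)$ has Wronskian one and satisfies $e^{\phi}=2/\|u\|^2$ and $u''+Tu=0$, where
\begin{equation}\label{T}
T=\frac{\delta_1}{z^2}+\frac{\delta_2}{(z-1)^2}+\frac{\delta_3-\delta_1-\delta_2}{z(z-1)},\qquad\delta_j=\frac{1-\theta_j^2}4.
\end{equation}
Let $\psi_j^\pm$ be the Frobenius solutions in the upper half-plane with exponents $\frac{1\pm\theta_j}2$ at $p_j$ and leading coefficients of modulus one. At infinity they are regarded as $(-\frac12)$-differentials. We use $\psi_j^-$ only if $\theta_j$ is not an integer. For instance,
\[
\psi_1^\pm=z^{\frac{1\pm\theta_1}2}(1-z)^{\frac{1+\theta_2}2}\,{}_2F_1\Bigl(\frac{1\pm\theta_1+\theta_2+\theta_3}2,\frac{1\pm\theta_1+\theta_2-\theta_3}2;1\pm\theta_1;z\Bigr).
\]
By Gauss's connection formula, the Wronskian of $\psi_j^\epsilon$ and $\psi_k^{\epsilon'}$ has modulus $w(\epsilon\theta_j,\epsilon'\theta_k;\theta_l)$.

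Give the space of solutions the Hermitian norm in which $u_1,u_2$ are orthonormal. This norm is not affected by rotations of $f$. Rotate $f$ so that $f(p_j)=0$. Then $u_2$ is a multiple of $\psi_j^+$ and, for non-integer $\theta_j$, $u_1$ is a multiple of $\psi_j^-$. From $e^\phi=2/\|u\|^2$ and the normalization of the Wronskian we find
\begin{equation}\label{norms}
\|\psi_j^+\|^2=2\theta_j^2e^{-\phi_j},\qquad\|\psi_j^-\|^2=\tfrac12e^{\phi_j}.
\end{equation}
In particular, for non-integer $\theta_1$,
\begin{equation}\label{pot}
e^{-\phi}=e^{-\phi_1}|\psi_1^-|^2+\frac{e^{\phi_1}}{4\theta_1^2}|\psi_1^+|^2.
\end{equation}

Associate with a solution $\alpha u_1+\beta u_2$ the point $-\alpha/\beta$ of the sphere. Then $\psi_j^+$ corresponds to $f(p_j)$, and $\psi_j^-$ to the antipodal point. The modulus of the Wronskian of two solutions is the product of their norms and the sine of half the distance between the corresponding points. Hence
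\begin{equation}\label{wr}
w(\epsilon\theta_j,\epsilon'\theta_k;\theta_l)=\|\psi_j^\epsilon\|\,\|\psi_k^{\epsilon'}\|\cdot
\begin{cases}\sin(d_{jk}/2),&\epsilon=\epsilon',\\ \cos(d_{jk}/2),&\epsilon\neq\epsilon'.\end{cases}
\end{equation}

\emph{Case 1.} None of the four numbers $w(\pm\theta_j,\pm\theta_k;\theta_l)$ is zero. Otherwise, by~\eqref{wr}, the number with both signs reversed would be zero too. Then for some $\sigma=\pm\theta_j\pm\theta_k$ one of $\frac{1+\sigma\pm\theta_l}2$ and one of $\frac{1-\sigma\pm\theta_l}2$ would be nonpositive integers. This is impossible, since their sum is $1$ or $1\pm\theta_l$. Now~\eqref{norms} and~\eqref{wr} give
\[
4\theta_j^2e^{-2\phi_j}=\frac{\|\psi_j^+\|^2}{\|\psi_j^-\|^2}=\frac{w(\theta_j,\theta_k;\theta_l)\,w(\theta_j,-\theta_k;\theta_l)}{w(-\theta_j,-\theta_k;\theta_l)\,w(-\theta_j,\theta_k;\theta_l)},
\]
which is~\eqref{phi1}.

\emph{Case 2.} By~\cite[Theorem 2]{Er}, one of the numbers $\theta_1+\theta_2$ and $|\theta_1-\theta_2|$ is an integer that has parity opposite to $\theta_3$ and does not exceed $\theta_3-1$. The other one is not an integer of that parity, since $\theta_1$ and $\theta_2$ are not integers. So none of $\frac{1+\theta_3\pm\theta_1\pm\theta_2}2$ is a nonpositive integer, and $w_{j3}w^-_{j3}\neq0$. The formulae for $\phi_j$ and $\phi_3$ are the quotient and the product of the equalities~\eqref{wr} for $w_{j3}$ and $w_{j3}^-$. The local monodromies at $p_1$ and $p_2$ have a common axis, so $d_{12}\in\{0,\pi\}$. By~\eqref{wr}, $d_{12}=0$ exactly when $w_{12}=0$, that is, when $\theta_3-\theta_1-\theta_2$ is a positive odd integer.

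\emph{Case 3.} Each $\theta_j$ is less than the sum of the other two~\cite{Er}. Hence $w_{12}w_{13}w_{23}\neq0$, and it remains to solve the three equalities~\eqref{wr} for $\|\psi_j^+\|$.

\subsection{Reduction of the angles}
We use the classical Darboux transformation.

\begin{lemma}\label{Darboux}
Let $r$ be a rational function such that $q=r^2-r'+T\not\equiv0$. Put $v=u'+ru$. Then $g=v_2/v_1$ is the developing map of a spherical metric $\tilde m$ with the same monodromy as $f$. Moreover, $f'g'/(f-g)^2=q$, and the potential of $\tilde m$ is given by~\eqref{back}.
\end{lemma}

\begin{proof}
The vectors $u$ and $v$ have the same monodromy. Since $v'=(r'-T)u+ru'$, the Wronskian of $v$ is $q$. Also $\det(u,v)=1$. Thus
\[
f'=u_1^{-2},\qquad g'=qv_1^{-2},\qquad g-f=(u_1v_1)^{-1},
\]
which gives the expression for $q$. Near any point, after a rotation, $g$ is a real power of $x$ times a meromorphic function, so $\tilde m$ has only conical singularities. Finally, $e^{\tilde\phi}=2|q|/\|v\|^2$ and
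\[
\|u\|^2\|v\|^2=1+|\langle v,u\rangle|^2=1+\|u\|^4|r-\partial_z\phi|^2.
\]
This proves~\eqref{back}.
\end{proof}

Define $I(m)$ as the number that makes~\eqref{F3} true when it is put in place of $\Lambda$. We have to prove that $I(m)=\Lambda$.

\begin{proposition}\label{step}
Let $\theta_1>1$, $\theta_2\neq1$, and $\theta_2\geq\theta_3$. Then there is a spherical metric $\tilde m$ with
\[
(\tilde\theta_1,\tilde\theta_2,\tilde\theta_3)=(\theta_1-1,|\theta_2-1|,\theta_3)
\]
and no other singularities, such that $I(m)-I(\tilde m)=\Lambda-\tilde\Lambda$.
\end{proposition}

\begin{proof}
In Lemma~\ref{Darboux} take
\[
r=\frac{\theta_1-1}{2z}+\frac{\theta_2-1}{2(z-1)}.
\]
Then
\[
q=\frac{y_+y_-}{z(z-1)},\qquad y_\pm=\frac{\theta_1+\theta_2-1\pm\theta_3}2>0.
\]
Outside $\{0,1,\infty\}$ the vector $v$ is holomorphic and has nonzero Wronskian, so $\tilde m$ is regular there. In terms of $I$, formula~\eqref{comp} reads
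\begin{equation}\label{compI}
I(m)-I(\tilde m)=\sum_{j=1}^3\Bigl[(\theta_j-\tilde\theta_j)\bigl(\tfrac12\log(4y_+y_-)-1\bigr)+\nu_j(\phi_j-\tilde\phi_j)\Bigr].
\end{equation}

Consider the point $z=0$. The following computation uses only that $\theta_1\neq1$, so it also applies to $z=1$ with $\theta_2$ in place of $\theta_1$. Rotate $f$ so that $f(0)=0$. Then $u_1$ and $u_2$ are $z^{(1-\theta_1)/2}$ and $z^{(1+\theta_1)/2}$ times holomorphic functions. The pole of $r$ cancels the leading term of $u_1'$, while $v_2\sim\theta_1u_2/z$. Hence $1/g=z^{1-\theta_1}G(z)$ with $G$ holomorphic. By~\eqref{norms} we have $|v_2|^2\sim\frac12e^{\phi_1}|z|^{\theta_1-1}$. Since $(1/g)'=-q/v_2^2$, it follows that
\[
|G(0)|=\frac{2y_+y_-e^{-\phi_1}}{|\theta_1-1|}\neq0.
\]
Thus $\tilde\theta_j=|\theta_j-1|$ for $j=1,2$. If $\theta_j<1$, then $\nu_j=0$. If $\theta_j>1$, then $\nu_j=\theta_j-1$ and $e^{\tilde\phi_j}=2\tilde\theta_j/|G(0)|$, that is,
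\[
\phi_j-\tilde\phi_j=\log(y_+y_-)-2\log(\theta_j-1).
\]
In both cases, by~\eqref{Y}, the $j$-th term in~\eqref{compI} equals
\[
\bigl(\theta_j-\tfrac12\bigr)\log(y_+y_-)+(\theta_j-\tilde\theta_j)(\log2-1)-Y(\theta_j)+Y(\tilde\theta_j).
\]

Now rotate $f$ so that $f(\infty)=0$. As $z\to\infty$, the functions $u_1$ and $u_2$ behave like $z^{(1+\theta_3)/2}$ and $z^{(1-\theta_3)/2}$. Therefore $v_1\sim y_+u_1/z$ and $v_2\sim y_-u_2/z$. It follows that $\tilde\theta_3=\nu_3=\theta_3$ and $\phi_3-\tilde\phi_3=\log(y_+/y_-)$.

Adding the three terms, we obtain
\[
I(m)-I(\tilde m)=2y_+\log y_++2y_-\log y_--\sum_{j=1}^3\bigl(Y(\theta_j)-Y(\tilde\theta_j)\bigr)+(\Theta-\tilde\Theta)(\log2-1).
\]
By~\eqref{Y}, the first sum in~\eqref{Lam} is even in each $\theta_j$. When $(\theta_1,\theta_2)$ is replaced by $(\theta_1-1,\theta_2-1)$, two of its terms are unchanged, and the other two change from $Y(y_\pm+1)$ to $Y(y_\pm)$. So the last expression is $\Lambda-\tilde\Lambda$.
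\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that one of the $\theta_j$ equals $1$, say $\theta_2=1$. By~\cite{Tr}, we have $\theta_1=\theta_3=:\theta$ and, after a rotation, $f=az^\theta+b$, where $b=0$ unless $\theta$ is an integer. Apply Theorem~\ref{T3} with $S=4\pi\theta$, $\omega_\infty=\theta$, and $\phi_3=\log(2\theta/|a|)$.

If $b=0$, then $\phi_1+\phi_3=2\log2\theta$, and the point $0$ contributes $-\phi_1/\theta-(\theta-1)\log2\theta$ to the sum in~\eqref{axial}. If $b\neq0$, then it contributes $h(\theta)\phi_1-(\theta-1)\log(2\theta|a/b|)$, and the $\theta$ zeros of $f$ together contribute $-\theta\log(2\theta|a|)+(\theta-1)\log|a/b|$. In both cases
\[
J(m)=\frac\theta3-\frac{2\theta}3\log2\theta+\frac16h(\theta)(\phi_1+\phi_3)+\mathbf C;
\]
cf.~\cite[Section 3.1]{K1}. Thus $I(m)=2\theta(\log2\theta-1)$, which equals $\Lambda$ by~\eqref{Y}.

In general we use induction on $\sum_j\lceil\theta_j\rceil$. Order the angles so that $\theta_1\geq\theta_2\geq\theta_3$. If $\theta_1<1$, or if some $\theta_j=1$, then the equality $I(m)=\Lambda$ is already known. Otherwise Proposition~\ref{step} reduces it to the same equality for a metric with a smaller value of $\sum_j\lceil\theta_j\rceil$.
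\end{proof}

\begin{remark}
The metric with $(\theta_1,\theta_2,\theta_3)=(\frac12,\frac12,\frac32)$ has dihedral monodromy. Formulae~\eqref{F3} and~\eqref{axial} both give $J=\frac14+\frac56\log2-\frac{31}{36}\log3+\mathbf C$. For $f=z^2(3-2z)$, where the triple is $(2,2,3)$, both give $J=1-\frac54\log2-\frac{19}{18}\log3+\mathbf C$.
\end{remark}

\section{Additional singularities with integer angles}\label{many}
In this section we prove Theorem~\ref{T4}. The representation~\eqref{back} is a version of the reduction in~\cite{ET}. We include a short argument suited to our purpose.

\begin{proof}[Proof of Theorem~\ref{T4}]
If the curvature is nonpositive, then $\sum_p(\tilde\theta_p-1)\leq-2$. Each non-integer term exceeds $-1$, and each nonzero integer term is at least $1$. So there are exactly three singularities, and Theorem~\ref{T1} applies.

Let $\tilde m$ be spherical, with developing map $g$, and place the non-integer singularities in $\{0,1,\infty\}$. The monodromy is generated by the rotations $R_0$ and $R_1$ that correspond to the standard counterclockwise loops around $0$ and $1$, based in the upper half-plane. If they have a common axis, or one of them is trivial, then Theorem~\ref{T3} applies.

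Otherwise, let $\sigma$ be the reflection in the plane through the two axes. Then $R_0=\sigma_0\sigma$ and $R_1=\sigma\sigma_1$ with reflections $\sigma_0$ and $\sigma_1$. The three mirrors have no common line, so they cut the sphere into eight triangles with angles less than $\pi$. In antipodal triangles the sides have opposite cyclic orders. Hence there is a conformal map $f$ of the upper half-plane onto one of these triangles that sends $(-\infty,0)$, $(0,1)$, and $(1,\infty)$ to the mirrors of $\sigma_0$, $\sigma$, and $\sigma_1$, respectively. By the reflection principle, $f$ is the developing map of a spherical metric $m$ with $\theta_j<1$, and it has the same monodromy as $g$.

If $g\equiv f$, then Theorem~\ref{T1} applies. If not, define $r$ by the equation $g=(u_2'+ru_2)/(u_1'+ru_1)$. The function $r$ is single-valued, and
\[
r=\frac{f''}{2f'}+\frac{f'}{g-f}.
\]
By~\eqref{local} it is meromorphic everywhere, and hence rational. Since $g$ is not constant, $q\not\equiv0$. It remains to apply Lemma~\ref{Darboux} and Theorems~\ref{T1} and~\ref{T2}.
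\end{proof}

\begin{remark}
For example, let no $\theta_j$ be an integer, and take $r=-\frac{1+\theta_1}{2z}-\frac{1+2\lambda}{2(z-1)}$ with $\lambda\in\mathbb C$. Then
\[
q=\frac{\alpha(z-t)}{z(z-1)^2},\qquad\alpha=\Bigl(\lambda+\frac{1+\theta_1}2\Bigr)^2-\frac{\theta_3^2}4,\qquad t=1-\frac{4\lambda^2-\theta_2^2}{4\alpha}.
\]
For $t\notin\{0,1,\infty\}$ the metric $\tilde m$ has the angles $2\pi(\theta_1+1)$, $2\pi\theta_2$, $2\pi\theta_3$, and $4\pi$ at $0$, $1$, $\infty$, and $t$. Thus~\eqref{comp} gives the determinant on a family of metrics with four singularities and variable cross-ratio. The sum has four terms, and the hypergeometric functions and their derivatives enter only through their values at $t$.
\end{remark}

\section{Absolute minimum of determinant}\label{extr}
In this section we prove Theorem~\ref{T5}. Introduce
\[
L(x)=\int_0^x\log\gamma\bigl(\tfrac12+t\bigr)\,dt,\qquad W=\sum_{\pm,\pm}L\Bigl(\frac{\theta_1\pm\theta_2\pm\theta_3}2\Bigr),\qquad\mathcal D=-\frac13+\frac16\sum_{j=1}^3h(\theta_j)\partial_{\theta_j}.
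\]
The function $L$ is even. Hence $W$ is symmetric and even in each variable.

\begin{lemma}\label{split}
Let $\Theta<1$ and $\kappa=\log|K|-2+24\zeta_R'(-1)$. Up to a function of $\Theta$ and $S$,
\begin{equation}\label{D}
\log\det\Delta_m=\sum_{j=1}^3\Bigl[\frac\kappa{12\theta_j}-\frac16\Bigl(\theta_j+3+\frac1{\theta_j}\Bigr)\log\theta_j-B(\theta_j)-\sum_{k\geq1}e_k\theta_j^{2k}\Bigr]+\mathcal DW.
\end{equation}
Here $B$ is smooth and concave on $[0,\infty)$, and $e_k\leq\dfrac{\zeta_R(3)}{3k(4k^2-1)}$.
\end{lemma}

\begin{proof}
On $(0,1)$ we have $Y'(x)=\log\gamma(x)+2x-1$ and $\log\gamma(x)=-\log x+L_1'(x)$, where
\[
L_1(x)=\Gamma'(1)\,x^2-\sum_{k\geq2}\frac{\zeta_R(2k-1)}{k(2k-1)}x^{2k}.
\]
The quadratic terms coming from $2x-1$ cancel in~\eqref{Lam}. Thus, up to a function of $\Theta$ and $S$,
\[
\Lambda=W+\sum_j\bigl(\theta_j\log\theta_j-L_1(\theta_j)\bigr).
\]
By~\eqref{phi1},
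\[
\phi_j=\log\frac2{\sqrt{|K|}}+\log\theta_j-L_1'(\theta_j)+\partial_{\theta_j}W.
\]
Since $\mathcal D\theta_j^{2k}=\frac13\bigl((k-1)\theta_j^{2k}-k\theta_j^{2k-2}\bigr)$, we have $\mathcal DL_1(\theta_j)=\mathrm{const}+\sum_{k\geq1}e_k\theta_j^{2k}$, where
\[
3e_k=\frac{\zeta_R(2k+1)}{2k+1}-\frac{(k-1)\zeta_R(2k-1)}{k(2k-1)}\leq\frac{\zeta_R(2k+1)}{k(4k^2-1)}.
\]
For $k=1$ the second fraction is omitted.

Next, write $(1-e^{-t})^{-1}=\frac1t+\frac12+\frac t{12}+\frac12Q(t)$, so that $Q(t)=\coth\frac t2-\frac2t-\frac t6=O(t^3)$. Substitute this into
\[
\zeta_B(s;\theta,1,1)=\frac1{\Gamma(s)}\int_0^\infty\frac{t^{s-1}\,dt}{(e^t-1)(1-e^{-\theta t})}.
\]
Up to an affine function of $\theta$, we obtain
\[
2\zeta_B'(0;\theta,1,1)=\frac{\frac16-2\zeta_R'(-1)}\theta+B(\theta),\qquad B(\theta)=\int_0^\infty\frac{Q(\theta t)}{t(e^t-1)}\,dt.
\]
The classical inequality $(\sinh t/t)^3\geq\cosh t$ means that $Q''\leq0$ on $(0,\infty)$, so $B$ is concave. Inserting these expressions into~\eqref{J} and~\eqref{F3} gives~\eqref{D}.
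\end{proof}

\begin{proposition}\label{est}
Let $\Theta\leq1$, $\theta_1>\theta_2$, and $s=\theta_1+\theta_2$. Then, with the derivatives taken at fixed $S$,
\begin{equation}\label{E}
E:=\frac{12\,\theta_1^2\theta_2^2}{\theta_1^2-\theta_2^2}\,(\partial_{\theta_1}-\partial_{\theta_2})\log\det\Delta_m\geq\log\frac{\sigma_*}{S\Theta^2}+\frac s{16}.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{F3}, $E$ is continuous up to $\Theta=1$, so we may assume that $\Theta<1$. Put
\[
\theta_{1,2}=a\pm b,\quad c=\theta_3,\quad x=\frac ba,\quad y=\frac s{1-c},\quad w=1-x^2,\quad\tau=\frac{\artanh x}x.
\]
Then $s=2a$ and $x,y\in(0,1)$. Let $\partial$ be the derivative with respect to $b^2$ at fixed $a$, $c$, and $S$. We have $E=6a^3w^2\,\partial\log\det\Delta_m$.

\emph{Step 1: the sum over $j$ in~\eqref{D}.} Direct differentiation shows that the first two terms in the brackets contribute to $E$ exactly
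\begin{equation}\label{E1}
E_1=\kappa+2-\log(a^2w)+(1+x^2)\tau+3aw-a^2w^2\tau.
\end{equation}
The contribution of $-B$ is nonnegative by concavity. Since $0\leq\partial(\theta_1^{2k}+\theta_2^{2k})\leq2ks^{2k-2}\leq2k$, the contribution of the series is at least
\begin{equation}\label{E2}
-6a^3w^2\sum_{k\geq1}\frac{2\zeta_R(3)}{3(4k^2-1)}=-2\zeta_R(3)a^3w^2.
\end{equation}

\emph{Step 2: the term $\mathcal DW$.} We have $W=U(a)+U(b)$, where
\[
U(\xi)=L\Bigl(\frac c2+\xi\Bigr)+L\Bigl(\frac c2-\xi\Bigr)=-\sum_{k\geq0}u_k(c)\,\xi^{2k},\qquad|\xi|<\frac{1-c}2.
\]
In what follows $n$ runs over the odd positive integers. The series for the polygamma functions give
\begin{gather*}
u_k=\frac{2^{2k-1}}{k(2k-1)}\sum_n\bigl[(n-c)^{1-2k}+(n+c)^{1-2k}\bigr],\quad k\geq2,\\
\partial_cu_1=2\sum_n\bigl[(n-c)^{-2}-(n+c)^{-2}\bigr]\geq\frac{8c}{(1-c^2)^2}.
\end{gather*}
Note that
\[
h(\theta_1)+h(\theta_2)=2a-\frac{2a}{a^2-b^2},\qquad h(\theta_1)-h(\theta_2)=2b+\frac{2b}{a^2-b^2}.
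\]
Define $F$ by $F(\xi^2)=-\xi U'(\xi)=\sum_k2ku_k\xi^{2k}$. Then, up to terms independent of $b$,
\begin{equation}\label{DW}
\mathcal DW=\frac16\,\frac{F(a^2)-F(b^2)}{a^2-b^2}+\frac13\sum_{k\geq1}\Bigl(\frac{1-c^2}{2c}\,\partial_cu_k-(k-1)u_k\Bigr)b^{2k}.
\end{equation}

In the last series the coefficient in parentheses is at least $4$ for $k=1$. We claim that it is nonnegative for $k\geq2$. Put $N=2k-1$ and $v_n=(n-c)^{-N}+(n+c)^{-N}$. Then $\partial_cv_n\geq0$, $v_1\geq2$, and
\[
\frac{1-c^2}{2c}\,\partial_cv_1\geq\frac N2v_1,\qquad\sum_{n\geq3}v_n\leq\sum_{i\geq2}i^{-N}\leq\frac1{N-1}.
\]
Therefore $\frac{1-c^2}{2c}\sum_n\partial_cv_n\geq\frac{N-1}2\sum_nv_n$, which is the claim. So the series in~\eqref{DW} contributes at least $8a^3w^2$ to $E$.

The quotient $(a^{2k}-b^{2k})/(a^2-b^2)$ is constant for $k=1$ and increases with $b$ for $k\geq2$. For $k\geq2$ the Taylor coefficients of $F$ are not smaller than those of $F_0(\xi^2)=2\xi\artanh\frac{2\xi}{1-c}$. Hence the first term in~\eqref{DW} contributes at least
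\begin{align}
\frac{F_0(a^2)-F_0(b^2)-(a^2-b^2)F_0'(b^2)}a&=2\artanh y-\frac{1+x^2}x\artanh(xy)-\frac{yw}{1-x^2y^2}\notag\\
&\geq\log\frac{1+y}{1-y}-y(1+x^2)\tau-y.\label{E3}
\end{align}

\emph{Step 3: an elementary inequality.} Add~\eqref{E1}, \eqref{E2}, \eqref{E3}, and $8a^3w^2$. Use the relations
\[
|K|=\frac{2\pi(1-c)(1-y)}S,\qquad(1+x^2)\tau\geq1,\qquad w\tau\leq1,\qquad\frac{4-\zeta_R(3)}4>\frac23.
\]
The result is
\[
E\geq\log\frac{\sigma_*}{S\Theta^2}+\Psi(c)+R,
\]
where
\[
\Psi(c)=2\log\frac{s+c}s+\log(1+s-c)-\frac{2s}{1-c},\qquad R=-\log w+\Bigl(\frac{3s}2-\frac{s^2}4\Bigr)w+\frac23s^3w^2.
\]
It remains to show that $\Psi(c)+R\geq s/16$. The function $\Psi$ is concave on $[0,1-s]$, so it suffices to consider the two endpoints.

At $c=1-s$, with $t=sw$, we have
\[
\Psi(1-s)+R=\log2-2+\Bigl(\frac{3t}2-\log t\Bigr)+s\Bigl(\frac{2t^2}3-\frac t4\Bigr)\geq\log3-1-\frac3{128}>\frac1{16}.
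\]
At $c=0$ we have $\Psi(0)=\log(1+s)-2s$. The difference
\[
\Psi(0)-\Psi(1-s)=\log\frac{s(1+s)}2+2-2s
\]
is concave in $s$, equals $1-\log\frac83>0$ at $s=\frac12$, and vanishes at $s=1$. This settles the case $s\geq\frac12$. If $s\leq\frac12$, then $-\log w\geq1-w$ implies $R\geq\frac{3s}2-\frac{s^2}4$, and hence
\[
\Psi(0)+R\geq\frac s2-\frac{3s^2}4\geq\frac s8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
1. By~\eqref{E} and symmetry, $(\partial_{\theta_j}-\partial_{\theta_k})\log\det\Delta_m>0$ whenever $\theta_j>\theta_k$. This proves strict Schur convexity and excludes stationary points with unequal angles. From any other point one can reach $\theta_1=\theta_2=\theta_3$ by at most two moves, each of which brings two angles closer and keeps their sum. So this point is the unique absolute minimum.

2. Put $\theta_j=\Theta\xi_j$ and $S=\sigma/\Theta^2$, and let $\Theta\to0$ with the $\xi_j$ fixed. Since $W$ is even in each variable, $\mathcal DW$ is smooth near the origin. So are $B$ and the series in~\eqref{D}. Therefore $E-E_1\to0$, and by~\eqref{E1}
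\[
E\to\log\frac{\sigma_*}\sigma-\log(4\xi_1\xi_2)+(1+x^2)\tau-1.
\]
If $\sigma>\sigma_*$ and $(\xi_1,\xi_2,\xi_3)$ is close to $(\frac12,\frac12,0)$, then this limit is negative.

3. Take $\theta_2=\theta_3$, and let $\delta=1+\theta_1-\theta_2-\theta_3\to0^+$ with $\Theta$ fixed. Then $\theta_1\to\frac{\Theta-1}2$ and $\theta_2\to\frac{\Theta+1}4$. The conditions $1+\theta_j>\theta_k+\theta_l$ hold, so these metrics exist~\cite{Er,K3}. By~\eqref{phi1}, we have $\phi_1=-\frac12\log\delta+O(1)$ and $\phi_2=\phi_3=\frac12\log\delta+O(1)$, while $\Lambda$ remains bounded. Since
\[
2h\Bigl(\frac{\Theta+1}4\Bigr)-h\Bigl(\frac{\Theta-1}2\Bigr)=\frac{(3-\Theta)^2}{\Theta^2-1},
\]
formula~\eqref{F3} gives
\[
\log\det\Delta_m=\frac{(3-\Theta)^2}{12(\Theta^2-1)}\log\delta+O(1)\to-\infty.\qedhere
\]
\end{proof}

\begin{remark}
Let $m$ be the double of a Euclidean or hyperbolic triangle of area $S/2$ with angles $\pi\theta_j$. By~\cite[Theorem 1.1]{K5}, the Neumann and Dirichlet determinants of the triangle are
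\[
\Bigl(\frac S2\det\Delta_m\Bigr)^{1/2}\prod_j\theta_j^{-1/4}\qquad\text{and}\qquad\Bigl(\frac2S\det\Delta_m\Bigr)^{1/2}\prod_j\theta_j^{1/4}.
\]
For the squares of these determinants, the quantity $E$ in~\eqref{E} is replaced by $E+3aw$ and $E-3aw$, respectively, where $3aw\leq3/2$. Hence, among the triangles with given $S$ and $\Theta\leq1$, the equilateral one is the unique absolute minimizer of the Neumann determinant if $S\Theta^2\leq\sigma_*$, and of the Dirichlet determinant if $S\Theta^2\leq e^{-3/2}\sigma_*$.
\end{remark}

\end{document}
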